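# The Birkhoff decomposition for Kac–Moody groups over Laurent polynomials, and affine R-polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove both conjectures of Bardy-Panse, Hébert and Rousseau on twin masures, for every Cartan matrix and every ground field. In particular, the Iwahori–Birkhoff decomposition holds on the positive and negative semigroups of the minimal Kac–Moody group. Over a finite field, we then show that all intersections of affine Schubert cells with opposite cells are finite and are counted by polynomials. We give a Hecke-algebra formula for these polynomials.

## 1. Introduction

### 1.1 Setting

Fix a Kac–Moody root datum with cocharacter lattice $Y$. As in [BHR], the simple roots $(\alpha_i)_{i\in S}$ are linearly independent, and so are the simple coroots $\alpha_i^\vee$. Let $W=\langle r_i\rangle$ be the Weyl group and $\Phi$ the set of real roots.

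In $\mathbb A=Y\otimes\mathbb R$, let $D$ be the closed dominant cone, $D^\circ$ its interior, and $\mathcal T=WD$ the Tits cone. The dominant conjugate of $a\in\mathcal T$ is $a^{++}$. Write $a\preceq b$ if $b-a\in\sum_i\mathbb R_{\ge0}\alpha_i^\vee$. With $\tau_\lambda$ the translation by $\lambda$, put
$$Y^{++}=Y\cap D,\qquad Y^+=Y\cap\mathcal T,\qquad W^\pm=\{\tau_\lambda w:\lambda\in\pm Y^+,\ w\in W\}.$$

Let $k$ be a field and $G=\mathfrak G(k(\varpi))$ the minimal Kac–Moody group. Let $\Gamma$ be the subgroup generated by the $k[\varpi^{\pm1}]$-points of the torus and of the real root groups. This is $G_{twin}$ in [BHR].

The group $G$ acts on the masures $\mathcal I_\oplus$ and $\mathcal I_\ominus$ attached to the places $\varpi=0$ and $\varpi=\infty$. Their standard apartments $\mathbb A_\oplus,\mathbb A_\ominus$ are copies of $\mathbb A$. In either masure, $x\le x'$ means that some $g\in G$ moves both points into $\mathbb A$ with $gx'-gx\in\mathcal T$. This is a preorder, and we put $d(x,x')=(gx'-gx)^{++}$.

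A positive (respectively negative) *local chamber* is a $G$-translate of the germ at $a$ of a cone $a+D^\circ$ (respectively $a-D^\circ$). Let $C_0$ be the germ of $D^\circ$ at $0_\oplus$, and $C_\infty$ the germ of $-D^\circ$ at $0_\ominus$. Writing fixators with subscripts, put $I=G_{C_0}$ and $I_\infty=\Gamma_{C_\infty}$. We represent elements of $W^\pm$ by elements of $\Gamma$ inducing them on $\mathbb A_\oplus$.

A pair $(x,y)\in\mathcal I_\oplus\times\mathcal I_\ominus$ is *friendly* if it is $\Gamma$-conjugate to some $(a,b)\in\mathbb A_\oplus\times\mathbb A_\ominus$. The orbit $W(a+b)$ then depends only on $(x,y)$, by (M6) below. The pair is *positive* if $a+b\in\mathcal T$, and *negative* if $a+b\in-\mathcal T$. For a positive pair put $d^*(x,y)=(a+b)^{++}$.

### 1.2 Previous results

Muthiah [Mu] proposed to define affine Kazhdan–Lusztig $R$-polynomials by counting the sets
$$\mathcal R_{\mathbf y,\mathbf x}=(I\mathbf xI\cap I_\infty\mathbf yI)/I,\qquad \mathbf x,\mathbf y\in W^+ .$$
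His method assumes a Birkhoff decomposition, that is, the existence of a retraction centred at $C_\infty$.

- Bardy-Panse, Hébert and Rousseau [BHR] proved Bruhat and Iwasawa decompositions for $\Gamma$, and counted lifts of paths among the segments on which the retraction is defined. They showed that the Birkhoff decomposition fails on the whole group. In [BHR, §4.4.1] they conjectured it for points $x\ge0_\oplus$ and $x\le 0_\oplus$, and stated a stronger "enhanced conjecture".
- Patnaik [Pa] proved a Birkhoff decomposition and a finiteness theorem for loop groups, in a completion of the group.
- Hébert and Philippe [HP] treated all Kac–Moody types with $\mathbf x$ *spherical*, meaning that its translation part has finite stabiliser in $W$. They proved that a certain subset of $\mathcal R_{\mathbf y,\mathbf x}$ is finite and counted by a polynomial. That this subset is everything is conditional on the conjecture of [BHR].

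To my knowledge these are the best previous results. The 2026 account [He2] still describes the resulting definition of $R$-polynomials as conjectural.

### 1.3 New results

**Theorem A.** *Let $(x,y)$ be a positive pair, and let $x\le x'$ and $y\le y'$. Then $(x',y')$ is positive, and*
$$d^*(x',y')\preceq d^*(x,y)+d(x,x')+d(y,y').$$
*Likewise, a negative pair remains negative when its two points decrease.*

Without the inequality, this is the enhanced conjecture. In [BHR] the relation between $y$ and $y'$ is written the other way round. It must be read in the order on $\mathcal I_\ominus$ for which the opposition $b\mapsto-b$ is increasing, since otherwise it fails inside one twin apartment.

**Corollary B.**

1. *If $x\ge0_\oplus$ or $x\le0_\oplus$, every local chamber at $x$ is moved into $\mathbb A_\oplus$ by an element of $I_\infty$. This is the first conjecture of* [BHR].
2. *Let $H$ be a group between $\Gamma$ and $G$, or let $H=\mathfrak G(k((\varpi)))$. Put $H^+=\{h:h0_\oplus\ge0_\oplus\}$ and $H^-=\{h:h0_\oplus\le0_\oplus\}$. Then*
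$$I_\infty H^\pm=\bigsqcup_{\mathbf w\in W^\pm}I_\infty\,\mathbf w\,H_{C_0}.$$
3. *In indecomposable affine type, every pair $(x,y)$ of nonzero level is friendly.*

The level is defined in §4. The condition in (3) cannot be dropped, because the counterexample of [BHR, §6.5] has level zero.

Now let $k=\mathbb F_q$. Let $\mathcal H_W$ be the real Hecke algebra of $W$, with $(T_i-q)(T_i+1)=0$. The Bernstein–Lusztig algebra $\mathcal H\supset\mathcal H_W$ has basis $X^\lambda T_w$ ($\lambda\in Y$, $w\in W$). Its relations are $X^\lambda X^\mu=X^{\lambda+\mu}$ and
$$X^\lambda T_i-q^{\alpha_i(\lambda)}T_iX^{r_i\lambda}=(q-1)\frac{X^\lambda-q^{\alpha_i(\lambda)}X^{r_i\lambda}}{1-qX^{-\alpha_i^\vee}}.\tag{1}$$
It contains the Iwahori–Hecke algebra of [BGR], whose double coset basis elements $T_{\mathbf x}$ ($\mathbf x\in W^+$) are invertible in $\mathcal H$. Let $\varepsilon$ be the linear form on $\mathcal H_W$ with $\varepsilon(T_w^{-1})=\delta_{w,1}$.

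**Theorem C.** *There is a unique $\mathcal H_W$-bimodule map $\Theta:\mathcal H\to\mathcal H_W$ such that $\Theta(1)=1$ and*
$$\Theta(X^\gamma)=0\quad\text{if }\gamma\not\succeq0\text{ or }\gamma\in-D\setminus\{0\}.$$
*For all $\mathbf x,\mathbf y\in W^+$, spherical or not, the set $\mathcal R_{\mathbf y,\mathbf x}$ is finite and*
$$|\mathcal R_{\mathbf y,\mathbf x}|=\varepsilon\big(\Theta(T_{\mathbf x}T_{\mathbf y}^{-1})\big).$$
*This number is the value at $q$ of a polynomial with integer coefficients that does not depend on $q$.*

For spherical $\mathbf x$, Theorem A shows that the subset counted in [HP] is the whole intersection. So we recover their polynomials, up to sign conventions. We do not claim the Kazhdan–Lusztig inversion formula; see [DLM] for failures of involutivity in related settings.

**Method.** We follow the retracted path of a segment, as in [GR, Mu, BHR]. The difficulty is that its folds might accumulate. We exclude this with a Harder–Narasimhan type inequality, in the spirit of Grothendieck's and Harder's treatment of bundles on $\mathbb P^1$. Reduction theory also underlies [Pa], and the use of all places of $k(\varpi)$ appears in [BHR, §4.2].

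## 2. Facts used

The Tits cone is convex, and consists of the points where only finitely many positive roots are negative. Hence any segment in $\mathcal T$ is covered by finitely many chambers $wD$. For $a\in D$ we have $wa\preceq a$, and the stabiliser of $a$ is generated by simple reflections. See [Kac, Prop. 3.12].

Let $T,N,U^\pm$ be the usual subgroups of $G$, and let $\tilde w\in\mathfrak G(k)$ lift $w\in W$. Each place $v$ of $k(\varpi)/k$, with normalised valuation $\omega_v$, has a masure $\mathcal I_v=G\mathbb A_v$.

If $x\le x'$, the affine parametrisation $\varphi:[0,1]\to[x,x']$ is an *increasing segment of shape* $d(x,x')$. A *$\lambda$-path* is a continuous path in $\mathbb A$ with finitely many affine pieces and with velocities in $W\lambda$.

Facts (M1)–(M4) are in [BHR, §2] and the references given there; see also [GR, He1] for (M3).

**(M1)** For $z\in T$, the element $z\tilde w$ acts on $\mathbb A_v$ by $a\mapsto wa+\nu_v(z)$, where $\chi(\nu_v(z))=-\omega_v(\chi(z))$ for all characters $\chi$. The root element $x_\alpha(c)$ fixes the half-space $\{\alpha+\omega_v(c)\ge0\}$.

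**(M2)** For $g\in G$, the set $\mathbb A_v\cap g^{-1}\mathbb A_v$ is closed and convex, and $g$ agrees on it with an element of $N$. In particular, an element stabilising a local chamber fixes it.

**(M3)** Each orbit $U^\pm x$ meets $\mathbb A_v$ in exactly one point $\rho_\pm(x)$. If $\varphi$ is an increasing segment of shape $\lambda$, then $\rho_\pm\circ\varphi$ is a $\lambda$-path.

**(M4)** For a local chamber $C\subset\mathbb A_v$, we have $G_C=(U^+\cap G_C)(U^-\cap G_C)T_0$, where $T_0$ fixes $\mathbb A_v$.

For $a\in\mathbb A_\oplus$ and $\alpha\in\Phi$ with $\alpha(a)\in\mathbb Z$, put $U_{\alpha,a}=x_\alpha(k\varpi^{-\alpha(a)})\subset\Gamma$.

**(M5)** ([BGR, §1.3] and [BHR, proof of Prop. 4.3].) The local chambers of a given sign at a point form a building of type $W$. Consider a local panel of $\mathbb A_\oplus$ at $a$, parallel to $\ker\alpha$. If $\alpha(a)\notin\mathbb Z$, it lies in only two local chambers. Otherwise $U_{\alpha,a}$ acts simply transitively on the local chambers containing it, excluding the one in $\mathbb A_\oplus$ on the side $\alpha>\alpha(a)$.

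**(M6)** ([BHR, Thm. 4.8 and §4.1].) If $g\in\Gamma$, a single element of $N\cap\Gamma$ serves in (M2) for both $v=\oplus$ and $v=\ominus$. The group $N\cap\Gamma$ acts on $\mathbb A_\oplus\times\mathbb A_\ominus$ through the maps $(a,b)\mapsto(wa+\lambda,wb-\lambda)$, for $w\in W$ and $\lambda\in Y$.

These facts are symmetric under $\varpi\leftrightarrow\varpi^{-1}$, which exchanges $\oplus$ and $\ominus$. They are also symmetric under changing the signs of all simple roots and coroots.

We record three consequences:
$$U_{\alpha,a}\text{ fixes every }b\in\mathbb A_\ominus\text{ with }\alpha(a+b)\ge0;\tag{2}$$
$$\text{if }u\in U^\pm\text{ fixes }a\in\mathbb A_v,\text{ then it fixes }a\pm D;\tag{3}$$
$$\rho_+(x)\preceq\rho_-(x)\text{ for all }x\in\mathcal I_v.\tag{4}$$
Statement (2) follows from (M1). For (3), the fixed set of $u$ in $\mathbb A_v$ is closed and convex by (M2), and contains a translate of $\pm D$ by (M1). Inequality (4) is from [He1]. To see it, write $x=ua$ with $u\in U^+$, and choose $\lambda\in D$ such that $u$ fixes $a+\lambda$. Applying $\rho_-$ to the segment from $x$ to $a+\lambda$ gives $a+\lambda-\rho_-(x)\preceq\lambda$.

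## 3. Preliminary lemmas

The first two lemmas are essentially in [BHR, §§4–5].

**Lemma 1.** *Let $a\in\mathbb A_\oplus$. Let $E\subset G$ be a subgroup containing $U_{\alpha,a}$ or $U_{-\alpha,a}$ whenever $\alpha(a)\in\mathbb Z$. Then every local chamber at $a$ is moved into $\mathbb A_\oplus$ by an element of $E$ fixing $a$. The same holds for either one-sided germ at $a$ of an increasing segment.*

*Proof.* Take a gallery $C^0,\dots,C^m$ at $a$ from a chamber $C^0\subset\mathbb A_\oplus$ to the given chamber. By (M5), an element of $E$ fixing $a$ moves $C^1$ into $\mathbb A_\oplus$. Induct on $m$. A segment germ as in the statement lies in the closure of a local chamber, so the last assertion follows from (M2). ∎

**Lemma 2.** *Let $C\subset\mathbb A_\ominus$ be a local chamber with vertex $y$.*

*(a) The pair $(x,y)$ is friendly if and only if $\Gamma_Cx$ meets $\mathbb A_\oplus$. The intersection is then one point $\rho_C(x)$, and every local chamber at $x$ is moved into $\mathbb A_\oplus$ by an element of $\Gamma_C$.*

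*(b) Let $\varphi$ be an increasing segment of shape $\lambda$ in $\mathcal I_\oplus$. The domain of $\rho_C\circ\varphi$ is open in $[0,1]$, and $\rho_C\circ\varphi$ is a $\lambda$-path on each compact interval in this domain.*

*Proof.* Suppose $g(x,y)\in\mathbb A_\oplus\times\mathbb A_\ominus$ with $g\in\Gamma$. Apply the $\ominus$ versions of (2) and Lemma 1 to $E=\Gamma_{gx}$. This lets us assume $gC\subset\mathbb A_\ominus$. After multiplying $g$ by an element of $N\cap\Gamma$, we have $g\in\Gamma_C$. The converse is clear.

Uniqueness follows from (M6), because an element of $N\cap\Gamma$ fixing $C$ acts trivially on $\mathbb A_\oplus$.

Each function $\alpha(a+\cdot)$ has constant sign on $C$. So, by (2), Lemma 1 applies to $\Gamma_C$ at every $a\in\mathbb A_\oplus$. This gives the rest of (a). Together with (M2) and compactness, it gives (b). ∎

For any pair $(x,y)$, friendly or not, define
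$$\deg(x,y)=\rho_+(x)+\rho_+(y)\in\mathbb A.$$

**Lemma 3.** *Let $(a,b)\in\mathbb A_\oplus\times\mathbb A_\ominus$ with $a+b\in\mathcal T$, and let $g\in\Gamma$. Then*
$$\deg(ga,gb)\preceq(a+b)^{++}.$$
*If $a+b\in D^\circ$ and equality holds, then $g\in U^+T$.*

*Proof.* By the Bruhat decomposition of $G$, write $g=u^+u^-z\tilde w$ with $u^+\in U^+$, $z\in T$ and $u^-\in U^-\cap\tilde wU^+\tilde w^{-1}$. For each place $v$ and each $p\in\mathbb A_v$, (4) gives
$$\rho_+(gp)=\rho_+(u^-z\tilde wp)\preceq\rho_-(u^-z\tilde wp)=wp+\nu_v(z).$$

If $v\ne\oplus,\ominus$, the generators of $\Gamma$ fix $0_v$. Taking $p=0_v$ gives $\nu_v(z)\succeq0$. The product formula says $\sum_v[k_v:k]\,\nu_v(z)=0$, where $k_v$ is the residue field. Therefore $\nu_\oplus(z)+\nu_\ominus(z)\preceq0$, and
$$\deg(ga,gb)\preceq w(a+b)\preceq(a+b)^{++}.$$
If $a+b\in D^\circ$, equality forces $w=1$, and hence $u^-=1$. ∎

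The next lemma handles the boundary of the Tits cone.

**Lemma 4.** *Let $\mu,\nu\in D$ with $\mu\preceq\nu$. Let $L\subset S$ be connected and not of finite type. If $\alpha_j(\mu)=0$ for all $j\in L$, then $\alpha_j(\nu)=0$ for all $j\in L$.*

*Proof.* Write $\nu-\mu=\sum c_i\alpha_i^\vee$ with $c_i\ge0$. For $j\in L$,
$$\sum_{i\in L}c_i\alpha_j(\alpha_i^\vee)\ \ge\ \sum_{i\in S}c_i\alpha_j(\alpha_i^\vee)=\alpha_j(\nu)\ \ge\ 0.$$
If $M$ is an indecomposable Cartan matrix of affine or indefinite type, or its transpose, then $c\ge0$ and $Mc\ge0$ imply $Mc=0$ [Kac, Thm. 4.3]. So the left side vanishes. ∎

**Lemma 5.** *Let $\varphi$ be an increasing segment in $\mathcal I_\oplus$, and let $0<t^*\le1$. For all $s<t^*$ sufficiently close to $t^*$, and all $g\in U^+$,*
$$g\varphi(s)\in\mathbb A_\oplus\ \Longrightarrow\ g\varphi(t^*)\in\mathbb A_\oplus .$$

*Proof.* Put $\sigma=\rho_+\circ\varphi$. By (M3), for $s$ close to $t^*$ the path $\sigma$ is affine on $[s,t^*]$, with some velocity $\xi\in\mathcal T$. Only finitely many positive roots satisfy $\alpha(\xi)<0$. For $s$ close enough to $t^*$, none of these roots takes an integer value on $\sigma([s,t^*))$.

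Suppose $g\varphi(s)\in\mathbb A_\oplus$. By (M2), there is a largest $t\in[s,t^*]$ with $g\varphi(t)\in\mathbb A_\oplus$. Put $a=g\varphi(t)=\sigma(t)$, and suppose $t<t^*$.

Let $E\subset U^+$ be generated by the $U_{\alpha,a}$ with $\alpha>0$ and $\alpha(a)\in\mathbb Z$. All these roots satisfy $\alpha(\xi)\ge0$, so $E$ fixes $\sigma([t,t^*])$. Lemma 1 gives $u\in E$ with $ug\varphi(t')\in\mathbb A_\oplus$ for $t'$ slightly greater than $t$. Since $ug\in U^+$, this point is $\sigma(t')$. Thus $g\varphi(t')=u^{-1}\sigma(t')=\sigma(t')$, contradicting the maximality of $t$. ∎

## 4. Proofs of Theorem A and Corollary B

### Proof of Theorem A

By the two symmetries noted in §2, it suffices to treat positive pairs with $y'=y$. We may assume $(x,y)\in\mathbb A_\oplus\times\mathbb A_\ominus$ and $x+y\in\mathcal T$. Choose a local chamber $C\subset\mathbb A_\ominus$ at $y$. Let $\varphi$ be the segment from $x$ to $x'$, let $\lambda$ be its shape, and put $\pi=\rho_C\circ\varphi$.

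Suppose $\pi$ is defined on $[0,t]$. It is a $\lambda$-path there, so $\pi(t)+y\in\mathcal T$ by convexity. Put
$$\mu(t)=(\pi(t)+y)^{++}=d^*(\varphi(t),y).$$
Choose $w$ with $\mu(t)=w(\pi(t)+y)$. For $s\le t$ we obtain
$$\mu(t)=w(\pi(s)+y)+\int_s^t w\pi'\ \preceq\ \mu(s)+(t-s)\lambda.\tag{5}$$

It therefore suffices to prove that $\pi$ is defined on $[0,1]$. Suppose it is not. Its domain is open, so after shortening the segment we may assume that the domain is exactly $[0,1)$. We shall prove that $(\varphi(1),y)$ is friendly, contradicting Lemma 2(a).

**Step 1: $\mu(t)$ converges.** By (5),
$$\mu(t)=\mu(0)+t\lambda-\sum_ic_i(t)\alpha_i^\vee,$$
where the functions $c_i$ are nonnegative and nondecreasing. Lemma 3 gives $\mu(t)\succeq\deg(\varphi(t),y)$. By (M3), the right side is continuous on the *closed* interval $[0,1]$. Hence the $c_i$ are bounded, and $\mu(t)$ has a limit $\mu_1\in D$ as $t\to1$.

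**Step 2: the walls through the limit.** Let $J=\{j:\alpha_j(\mu_1)=0\}$, and let $W_J$ be the corresponding parabolic subgroup. Split the real roots supported on $J$ as $\Phi_J=\Phi_f\sqcup\Phi_\infty$. Here $\Phi_f$ comes from the components of $J$ of finite type, and $\Phi_\infty$ from the other components. Both sets are $W_J$-stable, and $\Phi_f$ is finite.

By (5), $\mu_1\preceq\mu(t)+(1-t)\lambda$. Both summands on the right are dominant, so Lemma 4 gives
$$\alpha(\mu(t))=0\qquad(\alpha\in\Phi_\infty,\ t<1).\tag{6}$$

Choose $s_0<1$ such that $\alpha_i(\mu(t))>0$ for $i\notin J$ and $t\in[s_0,1)$. For these $t$, the stabiliser of $\mu(t)$ lies in $W_J$. This has the following consequence.

> $(*)$ Let $p(t)=w_t\mu(t)$, with $w_t\in W$, be a continuous piecewise affine path on a compact subinterval of $[s_0,1)$. Then the coset $w_tW_J$ is determined by $p(t)$ and is independent of $t$.

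Indeed, the interval is a finite union of closed intervals, on each of which $p$ stays in one chamber $wD$.

Apply $(*)$ to $\pi+y$. After translating $\varphi$, $y$ and $C$ by one element $\tilde w$, we may assume
$$\pi(t)+y\in W_J\,\mu(t)\qquad(s_0\le t<1).$$

**Step 3: near the limit, the positive root groups fix $y$.** The set
$$\Lambda=\{\alpha(y)+m:\alpha\in\Phi_f,\ m\in\mathbb Z\}$$
is closed and discrete, and $\beta(\mu(t))\to0$ for $\beta\in\Phi_f$. So there is $s_1\in[s_0,1)$ such that $\beta(\mu(t))\notin\Lambda\setminus\{0\}$ for all $\beta\in\Phi_f$ and $t\in[s_1,1)$.

> $(**)$ Let $t\in[s_1,1)$ and $a\in\mathbb A_\oplus$ satisfy $a+y\in W_J\mu(t)$. Then $U_{\alpha,a}$ fixes $y$ for every positive root $\alpha$ with $\alpha(a)\in\mathbb Z$.

By (2), it suffices to check that $\alpha(a+y)\ge0$. Write $a+y=w\mu(t)$ with $w\in W_J$, and put $\beta=w^{-1}\alpha$. Then $\alpha(a+y)=\beta(\mu(t))$.

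- If $\alpha\notin\Phi_J$, then $\beta>0$, so this number is nonnegative.
- If $\alpha\in\Phi_\infty$, it is zero by (6).
- If $\alpha\in\Phi_f$, it belongs to $\Lambda$, so it is zero by the choice of $s_1$.

**Step 4: reaching the endpoint.** Replace $\varphi$ by a $\Gamma_C$-translate so that $\varphi(s_1)=\pi(s_1)$. This does not change $y$, $\pi$ or $\mu$. Put
$$V=U^+\cap\Gamma_y,\qquad \sigma=\rho_+\circ\varphi,\qquad Z=\{t\in[s_1,1]:\varphi([s_1,t])\subset V\mathbb A_\oplus\}.$$
The set $Z$ contains $s_1$. By Lemma 5, it contains its supremum $t^*$.

Suppose $t^*<1$. For $t\in[s_1,t^*]$, the pair $(\varphi(t),y)$ is $V$-conjugate to $(\sigma(t),y)$, so $\sigma(t)+y\in W\mu(t)$. Since $\sigma(s_1)=\pi(s_1)$, statement $(*)$ gives $\sigma(t^*)+y\in W_J\mu(t^*)$. By $(**)$, Lemma 1 applies to $V$ at $\sigma(t^*)$. Thus $Z$ contains numbers greater than $t^*$, which is impossible.

Hence $1\in Z$. So $\varphi(1)\in V\mathbb A_\oplus$, and $(\varphi(1),y)$ is friendly. ∎

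### Proof of Corollary B

(1) The pair $(0_\oplus,0_\ominus)$ is both positive and negative. Apply Theorem A, and then Lemma 2(a) with $C=C_\infty$.

(2) Let $h\in H^\pm$. By (1) and Theorem A, there is $g\in I_\infty$ such that $ghC_0\subset\mathbb A_\oplus$, with vertex in $\pm\mathcal T$. By (M2), $gh$ agrees on $C_0$ with some $\mathbf w\in W^\pm$. Thus $h\in I_\infty\mathbf wH_{C_0}$. Conversely, $\mathbf wH_{C_0}\subset H^\pm$. The union is disjoint by the uniqueness in Lemma 2(a).

The same argument applies to $\mathfrak G(k((\varpi)))$. Its masure satisfies (M2), and has the same points, local chambers and preorder as $\mathcal I_\oplus$ [BHR, Thm. 3.6 and §4.1.2].

(3) Let $\delta$ be the minimal positive imaginary root, so that $\{\delta>0\}\subset\mathcal T$. The *level* of $(x,y)$ is $\delta(\deg(x,y))$. Suppose it is positive. By [BHR, Cor. 3.7], an element of $U^+\cap\Gamma$ moves $y$ into $\mathbb A_\ominus$. This preserves the level, so assume $y\in\mathbb A_\ominus$.

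Write $x=u_1\cdots u_ma$, with $a\in\mathbb A_\oplus$ and each $u_j$ in a positive real root group. Then $\delta(a)>\delta(-y)$. No real root is proportional to $\delta$, so $\delta$ takes every real value on the half-space fixed by $u_j$. Choose $a_j\in\mathbb A_\oplus$ fixed by $u_j$ with
$$\delta(-y)<\delta(a_1)<\dots<\delta(a_m)<\delta(a).$$
Viewing $-y$ in $\mathbb A_\oplus$, we get
$$-y\le a_1=u_1a_1\le u_1a_2=u_1u_2a_2\le\dots\le x.$$
The pair $(-y,y)$ is positive, so Theorem A applies. For negative level, reverse the inequalities. ∎

## 5. Proof of Theorem C

Let $k=\mathbb F_q$, and identify $G/I$ with $GC_0$. For $\mathbf x\in W^+$, let $T_{\mathbf x}$ be the characteristic function of the orbit $G(C_0,\mathbf xC_0)$. We multiply functions of two variables as matrices, and let them act on functions of one variable.

We use the following results of [BGR, §§2, 4–6].

**(H1)** The $T_{\mathbf x}$ form a basis of an algebra $\mathcal H^+$, with nonnegative structure constants. It is the subalgebra of $\mathcal H$ spanned by the $X^\lambda T_w$ with $\lambda\in Y^+$. For $\mu\in Y^{++}$ we have $T_{\tau_\mu}=X^\mu$.

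**(H2)** ([BGR, Prop. 4.1].) Suppose $\mathbf yC_0$ and $C_0$ lie on the same side of the wall between $\mathbf yC_0$ and $\mathbf yr_iC_0$. Then $T_{\mathbf y}T_i=T_{\mathbf yr_i}$. Also, $T_{u\tau_\mu}=T_uX^\mu$ for $u\in W$ and $\mu\in Y^{++}$.

Every coset $\mathbf xW\subset W^+$ contains some $u\tau_\mu$ with $\mu\in Y^{++}$. So (H2) expresses $T_{\mathbf x}$ as $T_uX^\mu$ times a product of elements $T_i^{\pm1}$.

By (1), $\mathcal H=\sum_\gamma\mathcal H_WX^\gamma$, and $X^\mu$ commutes with $T_i$ when $\alpha_i(\mu)=0$. When $n=\alpha_i(\gamma)>0$, (1) reads
$$X^\gamma T_i^{-1}=q^{n-1}T_iX^{\gamma-n\alpha_i^\vee}+(q-1)\sum_{m=1}^{n-1}q^{m-1}X^{\gamma-m\alpha_i^\vee}.\tag{7}$$

### 5.1 Kernels relating the two masures

Let $\mathcal C$ be the set of chambers in $GC_0$ whose vertex forms a positive pair with $0_\ominus$. By Theorem A, if $C\in\mathcal C$ and $T_{\mathbf x}(C,C')=1$, then $C'\in\mathcal C$.

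Let $\mathcal B$ be the building of positive local chambers at $0_\ominus$, and let $B_0\in\mathcal B$ be the germ of $D^\circ$. On $\mathcal B$, as on $\mathcal C$, the symbol $T_i$ denotes the $i$-adjacency matrix. The group $\Gamma_0=\Gamma_{0_\ominus}$ acts on both sets.

For $\mu\in Y^{++}$, put $C_\mu=\tau_\mu C_0$. Let $f_\mu$ be the characteristic function of
$$\Gamma_0\cdot(C_\mu,B_0)\subset\mathcal C\times\mathcal B.$$

**Lemma 6.** *Let $\mu\in Y^{++}$. Suppose $g\in\Gamma$ fixes $(C_\mu,0_\ominus)$ or fixes $(\mu,B_0)$. Then $g$ fixes both $\mu+D\subset\mathbb A_\oplus$ and $D\subset\mathbb A_\ominus$.*

*Proof.* In either case $g$ fixes a pair $(a,b)$ with $a+b\in D^\circ$. By Lemma 3, $g=uz$ with $u\in U^+$ and $z\in T$. Applying $\rho_+$ to $ga=a$ and $gb=b$ shows that $z$ acts trivially on both apartments. Now apply (3). ∎

**Lemma 7.** *Let $\lambda,\mu\in Y^{++}$.*

*(a) $X^\lambda f_{\mu+\lambda}=f_\mu$ on $\mathcal C\times\mathcal B$.*

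*(b) If $\alpha_i(\mu)=0$, then $T_if_\mu=f_\mu T_i$.*

*Proof.* (a) Suppose $C\in\mathcal C$, $T_{\tau_\lambda}(C,C')=1$ and $f_{\mu+\lambda}(C',B)=1$. We claim that $(C,C',B)$ is $\Gamma_0$-conjugate to $(C_\mu,C_{\mu+\lambda},B_0)$.

The claim implies (a). It shows that the left side is supported on the orbit of $(C_\mu,B_0)$. At that pair $C'=C_{\mu+\lambda}$ contributes, and by Lemma 6 no other chamber does.

To prove the claim, assume $(C',B)=(C_{\mu+\lambda},B_0)$. Then $C=uC_\mu$ for some $u\in G_{C'}$. By (3), $U^-\cap G_{C'}$ fixes $C_\mu$. So by (M4) we may take $u\in U^+$. We first show that
$$\rho_{B_0}(ua)=a\qquad(a\in\mu+D^\circ).\tag{8}$$

Put $\varphi(t)=u(ta)$ for $t\ge1$. These points are $\ge u\mu$, which is the vertex of $C$. By Theorem A and Lemma 2, $\rho_{B_0}\circ\varphi$ is defined and continuous. It equals $ta$ for large $t$, since $u$ then fixes $ta$.

Suppose it equals $ta$ for all $t\ge t_0$, where $t_0>1$. Choose $g\in\Gamma_{B_0}$ with $g\varphi(t)=ta$ on a short interval $[t_0,t_0+\eta]$. The groups $U_{\alpha,t_0a}$ with $\alpha>0$ fix $t_0a+D$, and they fix $B_0$ by (2). By Lemma 1, we can use them to modify $g$ so that it also moves the left germ of $\varphi$ at $t_0$ into $\mathbb A_\oplus$. By (M2), $g\varphi$ is then affine near $t_0$. So $\rho_{B_0}\varphi(t)=ta$ near $t_0$. By continuity the equality holds for all $t\ge1$, which proves (8).

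Now choose $g\in\Gamma_{B_0}$ with $g^{-1}C\subset\mathbb A_\oplus$. By (8), $ga=ua$ for $a\in\mu+D^\circ$ close to $\mu$. Hence $\deg(ga,g0_\ominus)=a$. Lemma 3 gives $g=u'z\in U^+T$, and $\rho_+(ga)=a$ gives $\nu_\oplus(z)=0$. Thus $u^{-1}u'$ fixes $\mu$, and therefore fixes $\mu+D$. It follows that $gC_\mu=C$ and $gC_{\mu+\lambda}=uC_{\mu+\lambda}=C'$, as claimed.

(b) Fix $(C,B)$. Let $P$ and $Q$ be the sets of chambers equal or $i$-adjacent to $C$ and to $B$ respectively. If $f_\mu$ vanishes on $P\times Q$, both sides vanish at $(C,B)$.

Otherwise we may assume $(C_\mu,B_0)\in P\times Q$. By (M5), the group generated by $x_{\pm\alpha_i}(k)$ acts transitively on $P$ and on $Q$. Hence each row and each column of $f_\mu|_{P\times Q}$ contains a 1. By Lemma 6, each contains only one. Both sides therefore equal $1-f_\mu(C,B)$. ∎

By Lemma 1, $\mathfrak G(k)$ is transitive on $\mathcal B$ and on the positive local chambers at $0_\oplus$. By Lemma 6, the rule $gB_0\mapsto gC_0$ ($g\in\mathfrak G(k)$) defines a bijection $B\mapsto B^\oplus$ between these sets. It preserves $i$-adjacency, by Lemma 7(b) with $\mu=0$. Since $d^*(0_\oplus,0_\ominus)=0$, we have
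$$f_\mu(B^\oplus,B')=\delta_{\mu,0}\,\delta_{B,B'}.\tag{9}$$

By Lemma 1 and (M2), the pairs $(B_0,wB_0)$ represent the distinct $\mathfrak G(k)$-orbits on $\mathcal B\times\mathcal B$. So $\mathcal H_W$ is the algebra of $\mathfrak G(k)$-invariant matrices on $\mathcal B$ with finitely supported rows.

### 5.2 Finiteness

For $\mu\in Y^{++}$ and a nonnegative linear combination $A$ of the $T_{\mathbf x}$, put
$$m_\mu(A)=\sum_{C\in\mathcal C,\ B\in\mathcal B}A(C_0,C)f_\mu(C,B)\in[0,\infty].$$
Invariance under $\mathfrak G(k)$ and Lemma 7 give
$$\begin{aligned}
m_\mu(T_iA)&=q\,m_\mu(A),\\
m_{\mu+\lambda}(AX^\lambda)&=m_\mu(A)&&(\lambda\in Y^{++}),\\
m_\mu(AT_i)&=q\,m_\mu(A)&&(\alpha_i(\mu)=0).
\end{aligned}\tag{10}$$
All terms are nonnegative, so these identities need no finiteness assumption. The inequality in Theorem A gives
$$m_\mu(X^\lambda)=0\qquad(\lambda\in Y^{++},\ \mu\not\preceq\lambda).\tag{11}$$

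**Proposition 8.** *Every $m_\mu(T_{\mathbf x})$ is finite.*

*Proof.* Let $F_\mu$ be the span of those $T_{\mathbf x}$ with $m_\mu(T_{\mathbf x})<\infty$. By (10), $F_\mu$ is a left $\mathcal H_W$-module, and $F_\mu X^\lambda\subset F_{\mu+\lambda}$ for $\lambda\in Y^{++}$. So the directed union
$$F=\bigcup_{\mu\in Y^{++}}F_\mu X^{-\mu}$$
is a left $\mathcal H_W$-submodule of $\mathcal H$. The second identity in (10) also shows that
$$T_{\mathbf x}X^{-\mu}\in F\iff m_\mu(T_{\mathbf x})<\infty.\tag{12}$$
It therefore suffices to prove that $X^\gamma\in F$ for every $\gamma\in Y$.

If $\gamma\not\succeq0$, write $\gamma=\lambda-\mu$ with $\lambda,\mu\in Y^{++}$, and use (11). For $\gamma=\sum c_j\alpha_j^\vee\succeq0$, we induct on $\lfloor\sum c_j\rfloor$. If $-\gamma\in D$, then $m_{-\gamma}(1)\le1$ by (9), so $X^\gamma\in F$.

Otherwise choose $i$ with $\alpha_i(\gamma)>0$. The simple roots are independent, so there is $\mu\in Y^{++}$ with $\alpha_i(\mu)=0$ and $\lambda=\mu+\gamma\in Y^{++}$. By (H2), $X^\lambda=T_{\tau_\lambda r_i}T_i$. By (7) and the induction hypothesis,
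$$T_{\tau_\lambda r_i}X^{-\mu}=X^\gamma T_i^{-1}\in F.$$
Now (10) and (12) give $m_\mu(X^\lambda)=q\,m_\mu(T_{\tau_\lambda r_i})<\infty$. Thus $X^\gamma\in F$. ∎

### 5.3 The map $\Theta$

Given $i$, every element of $\mathcal H$ can be written as $AX^{-\mu}$ with $A\in\mathcal H^+$, $\mu\in Y^{++}$ and $\alpha_i(\mu)=0$. Indeed, for a given $\gamma$, either $\mu+\gamma$ or $r_i(\mu+\gamma)$ is dominant once the $\alpha_j(\mu)$ with $j\neq i$ are large.

For $A\in\mathcal H^+$ and any $\mu\in Y^{++}$, define
$$\Theta(AX^{-\mu})(B,B')=\sum_{C\in\mathcal C}A(B^\oplus,C)f_\mu(C,B').$$
This matrix is $\mathfrak G(k)$-invariant, and its rows have finite support by Proposition 8. So it lies in $\mathcal H_W$. By Lemma 7(a), it depends only on the element $AX^{-\mu}$.

The map $\Theta$ is clearly left $\mathcal H_W$-linear. Choosing $\alpha_i(\mu)=0$ and using Lemma 7(b) shows that it commutes with right multiplication by $T_i$. By (9) and (11), it has the values required in Theorem C.

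For any bimodule map $\Theta$, put $\theta_\gamma=\Theta(X^\gamma)$. When $n=\alpha_i(\gamma)>0$, (7) gives
$$\theta_\gamma=\Big(q^{n-1}T_i\,\theta_{\gamma-n\alpha_i^\vee}+(q-1)\sum_{m=1}^{n-1}q^{m-1}\theta_{\gamma-m\alpha_i^\vee}\Big)T_i.\tag{13}$$
Together with the prescribed values, this determines every $\theta_\gamma$, by the induction used in Proposition 8. This proves uniqueness.

### 5.4 The count

For $\mathbf y\in W^+$, let $e_{\mathbf y}$ be the characteristic function of $I_\infty\mathbf yC_0\subset\mathcal C$. Then
$$|\mathcal R_{\mathbf y,\mathbf x}|=(T_{\mathbf x}e_{\mathbf y})(C_0).$$
For $u\in W$, let $e'_u$ be the characteristic function of $I_\infty uB_0\subset\mathcal B$.

**Lemma 9.**

*(a) If $\mathbf y'\in\mathbf yW$, then $T_{\mathbf y}^{-1}T_{\mathbf y'}\in\mathcal H_W$ and $e_{\mathbf y}=(T_{\mathbf y}^{-1}T_{\mathbf y'})e_{\mathbf y'}$.*

*(b) For $u\in W$ and $\mu\in Y^{++}$, we have $e_{u\tau_\mu}=f_\mu e'_u$.*

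*Proof.* All functions involved are $I_\infty$-invariant. By Lemma 2(a), it suffices to compare them at chambers $C\subset\mathbb A_\oplus$.

(a) By (H2), it suffices to prove $T_ie_{\mathbf yr_i}=e_{\mathbf y}$ under the hypothesis on $\mathbf y$ in (H2). By (M5), the $i$-neighbours of $C$ retract under $\rho_{C_\infty}$ to $C$ or to its $i$-neighbour in $\mathbb A_\oplus$. So both sides vanish unless $C$ is $\mathbf yC_0$ or $\mathbf yr_iC_0$.

Let $a$ be the vertex of these two chambers. Write their common wall as $\alpha=\alpha(a)$, with $\mathbf yr_iC_0$ on the side $\alpha>\alpha(a)$. Then $C_0$ lies on the other side, so $\alpha(a+\cdot)>0$ on $C_\infty$. By (2), $U_{\alpha,a}\subset I_\infty$. Hence all $q$ chambers on this panel other than $\mathbf yr_iC_0$ retract to $\mathbf yC_0$. Both sides therefore equal 1 at $\mathbf yC_0$ and 0 at $\mathbf yr_iC_0$.

(b) Suppose $f_\mu(C,B)=1$. By (M6), an element of $N\cap\Gamma$ fixing $0_\ominus$ sends $C_\mu$ to $C$. So $C=wC_\mu$ for a unique $w\in W$, and then $B=wB_0$ by Lemma 6. Conversely, $f_\mu(wC_\mu,wB_0)=1$ for every $w$. Finally, $e'_u(wB_0)=\delta_{u,w}$ by (M2). Thus both sides equal 1 at $uC_\mu$ and vanish at the other chambers of $\mathbb A_\oplus$. ∎

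Taking $\mu=0$ in (b) gives $e'_u(B)=e_u(B^\oplus)$. Part (a) then gives $e'_u=T_u^{-1}e'_1$. Since $e'_u(B_0)=\delta_{u,1}$, we obtain
$$(he'_1)(B_0)=\varepsilon(h)\qquad(h\in\mathcal H_W).$$

Given $\mathbf y\in W^+$, choose $u\tau_\mu\in\mathbf yW$ with $\mu\in Y^{++}$. Put $h=T_{\mathbf y}^{-1}T_uX^\mu$. By Lemma 9, $h\in\mathcal H_W$ and $e_{\mathbf y}=hf_\mu e'_u$. Expanding $h$ in the basis $T_w$ and applying Proposition 8 to each $T_{\mathbf x}T_w$ shows that all the following sums are finite:
$$\begin{aligned}
|\mathcal R_{\mathbf y,\mathbf x}|&=(T_{\mathbf x}hf_\mu e'_u)(C_0)\\
&=\big(\Theta(T_{\mathbf x}hX^{-\mu})\,e'_u\big)(B_0)\\
&=\big(\Theta(T_{\mathbf x}T_{\mathbf y}^{-1})\,T_ue'_u\big)(B_0)\\
&=\varepsilon\big(\Theta(T_{\mathbf x}T_{\mathbf y}^{-1})\big).
\end{aligned}$$

The last expression is evaluated using (H2), (1), (13) and the relations of $\mathcal H_W$. This takes finitely many steps, which can be chosen independently of $q$. The result is a fixed Laurent polynomial in $q$ with integer coefficients.

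Its value at every prime power is an integer. So its part of negative degree takes integer values at prime powers and tends to zero, and hence vanishes identically. This proves Theorem C. ∎

**Example.** For $\lambda,\mu\in Y^{++}$, we get $|\mathcal R_{\tau_\mu,\tau_\lambda}|=\varepsilon(\theta_{\lambda-\mu})$, which depends only on $\lambda-\mu$.

As a check, take $\mathrm{SL}_2$ with simple reflection $r$. Recursion (13) gives
$$\theta_{\alpha^\vee}=(q-1)T_r,\qquad \theta_{2\alpha^\vee}T_r^{-1}=(q-1)^2T_r+q(q-1).$$
For the element $\mathbf x=\tau_{2\alpha^\vee}r$ of length three, this yields the classical value $|\mathcal R_{1,\mathbf x}|=(q-1)^3+q(q-1)$.

## References

[BGR] N. Bardy-Panse, S. Gaussent, G. Rousseau, *Iwahori–Hecke algebras for Kac–Moody groups over local fields*, Pacific J. Math. 285 (2016); arXiv:1412.7503.

[BHR] N. Bardy-Panse, A. Hébert, G. Rousseau, *Twin masures associated with Kac–Moody groups over Laurent polynomials*, Ann. Represent. Theory 2 (2025), 281–353; arXiv:2210.07603.

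[DLM] D. Davis, I. Losev, C. Morton-Ferguson, *A bar operation on the double affine Hecke algebra*, arXiv:2609.23866.

[GR] S. Gaussent, G. Rousseau, *Kac–Moody groups, hovels and Littelmann paths*, Ann. Inst. Fourier 58 (2008).

[He1] A. Hébert, *Gindikin–Karpelevich finiteness for Kac–Moody groups over local fields*, Int. Math. Res. Not. (2017).

[He2] A. Hébert, *Masures associated with split Kac–Moody groups over valued fields*, arXiv:2604.15943.

[HP] A. Hébert, P. Philippe, *On affine Kazhdan–Lusztig R-polynomials for Kac–Moody groups*, Transform. Groups (2026); arXiv:2410.04872.

[Kac] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[Mu] D. Muthiah, *Double-affine Kazhdan–Lusztig polynomials via masures*, arXiv:1910.13694.

[Pa] M. Patnaik, *Local Birkhoff decompositions for loop groups and a finiteness result*, Forum Math., doi:10.1515/forum-2024-0376.
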